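\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title[Long cycles in surrogate-spatial permutations]{Sharp conditions for the Poisson--Dirichlet law in surrogate-spatial permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

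\begin{abstract}
Surrogate-spatial permutations of $N$ points have cycle weights $\theta_j+N\kappa_j$. Bogachev and Zeindler proved that their long cycles obey the Poisson--Dirichlet law in the supercritical regime, provided that the generating functions of both sequences have analytic continuations with prescribed singularities. We remove these hypotheses. If $\sum_j\kappa_j<1$ and the Ces\`aro means of $(\theta_j)$ tend to $\theta>0$, then the law holds outside a set of $N$ of logarithmic density zero, with no boundedness or regularity assumed. The exceptional set may have upper density one. If $\theta_j\to\theta$, we find a necessary and sufficient condition for convergence along all $N$. It is met by every $(\kappa_j)$ when $\theta>1$, and for $\theta<1$ we obtain the optimal tail bound that guarantees it. We also determine how close to the critical density the law persists, and identify the limit in the critical window. The proofs use hitting times of a skip-free random walk and geometric means of the normalization constants.
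\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Surrogate-spatial permutations}
Write $C_j$ for the number of cycles of length $j$ in a permutation $\sigma\in\mathfrak S_N$, and $L^{(1)}\ge L^{(2)}\ge\cdots$ for its cycle lengths, padded with zeros. Given non-negative sequences $(\theta_j)$ and $(\kappa_j)$, the \emph{surrogate-spatial measure} of Bogachev and Zeindler \cite{BZ} is
\begin{equation}\label{eq:model}
\PP_N(\sigma):=\frac{1}{N!\,H_N}\prod_{j=1}^N(\theta_j+N\kappa_j)^{C_j},
\end{equation}
where $H_N$ is the normalization constant. We always assume that the integers $j$ with $\theta_j+\kappa_j>0$ have greatest common divisor one. This says precisely that \eqref{eq:model} is defined for all $N$ from some $n_0$ on. Put
\[
g_\theta(z):=\sum_{j\ge1}\frac{\theta_j}{j}\,z^j,\qquad g_\kappa(z):=\sum_{j\ge1}\frac{\kappa_j}{j}\,z^j .
\]
Multiplying the $j$-th weight by $R^j$ does not change $\PP_N$, so we take the radius of convergence of $g_\theta$ to be one. The \emph{supercritical} regime is then given by
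\begin{equation}\label{eq:super}
m:=\sum_{j\ge1}\kappa_j<1,\qquad \nu:=1-m .
\end{equation}
Our subject is the convergence, in finite-dimensional distributions,
\begin{equation}\label{eq:PD}
\frac{1}{\nu N}\bigl(L^{(1)},L^{(2)},\dots\bigr)\tod\PD(\theta),\qquad N\to\infty,
\end{equation}
to the Poisson--Dirichlet distribution with parameter $\theta\in(0,\infty)$.

\subsection{Earlier results on long cycles}
The main result on long cycles in \cite[Theorem~5.9]{BZ} is that \eqref{eq:PD} follows from \eqref{eq:super} and the following analytic conditions. Both generating functions extend to a $\varDelta$-domain; $g_\theta(z)=-\theta\log(1-z)+O((1-z)^\delta)$ there; $g_\kappa$ has a singularity $(1-z)^s$ of non-integer order $s>1$; and all derivatives have the corresponding asymptotics. The authors observe that such conditions are hard to express through the coefficients.

The model was designed to mimic spatial random permutations, for which the Poisson--Dirichlet law is due to Betz and Ueltschi \cite{BU}. Elboim and Peled \cite{EP} adapted the singularity analysis of \cite{BZ} to the spatial model in all dimensions, and Sun \cite{Sun} obtained Poisson--Kingman limits for ideal Bose gases above the critical density. In these models the sequence playing the role of $(\kappa_j)$ comes from a convolution semigroup or a heat trace, and is very regular. At the critical density, the limit law of a typical cycle length is found in \cite{EP}, and Vogel \cite{Vogel} studies the effect of the boundary on long loops of the free Bose gas.

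For $\kappa_j\equiv0$ the law is classical under logarithmic conditions of the type $\theta_j\to\theta$; see \cite{ABT} and \cite{EU}. Barbour and Nietlispach \cite{BN} treat quasi-logarithmic weights. These may oscillate, but their block averages converge uniformly, so in particular they are bounded.

\subsection{Synopsis and layout}
We work under one of two hypotheses on $(\theta_j)$, with $\theta\in(0,\infty)$:
\begin{gather}
\frac1n\sum_{j=1}^n\theta_j\to\theta\qquad(n\to\infty),\label{eq:ces}\\
\theta_j\to\theta\qquad(j\to\infty).\label{eq:conv}
\end{gather}

Our first result (Theorem~\ref{thm:almost}) is that \eqref{eq:super} and \eqref{eq:ces} alone imply \eqref{eq:PD} outside a set $\mathcal E$ of logarithmic density zero, that is, with $\sum_{N\in\mathcal E,\,N\le n}1/N=o(\log n)$. This appears to be new even for $\kappa_j\equiv0$. Natural density cannot be used here: for every $\theta$ and every $(\kappa_j)$, there are weights satisfying \eqref{eq:ces} that produce a giant cycle along a set of upper density one (Theorem~\ref{thm:giant}).

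Under \eqref{eq:conv} the exceptional set has natural density zero, and Theorem~\ref{thm:all} gives a necessary and sufficient condition for it to be removable. Explicit consequences are collected in Theorem~\ref{thm:explicit}. For instance, let $\theta_j\equiv\theta$. If $\theta\ge1$, then \eqref{eq:PD} holds for every sequence satisfying \eqref{eq:super}. If $\theta<1$, then it holds when
\[
\sum_{j\ge N}\kappa_j=O\bigl(N^{-(1-\theta)/2}\bigr),
\]
and this bound cannot be relaxed by any factor tending to infinity.

Finally, we let the density depend on $N$. Theorem~\ref{thm:threshold} gives the exact distance from the critical density at which the Poisson--Dirichlet law sets in. Theorem~\ref{thm:window} describes the longest cycles in the critical window, including the critical point itself.

Section~\ref{sec:prelim} represents the model by a random walk and derives a renewal equation for $H_N$, which is analysed in Section~\ref{sec:asym}. Long cycles at fixed density are treated in Section~\ref{sec:long}, and near criticality in Section~\ref{sec:near}. Section~\ref{sec:comp} compares the results with those of \cite{BZ}.

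Throughout, $C$ and $c$ are positive constants that may change from line to line, sequences vanish at negative indices, and $*$ denotes convolution. The uniform convergence theorem, Potter's bounds and Karamata's theorems for regularly varying functions \cite[Ch.~1]{BGT} are used freely. Condition \eqref{eq:super} is in force in Sections \ref{sec:prelim}--\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generating functions and a skip-free walk}
Set $q_n=q(n):=[z^n]\,\rme^{g_\theta(z)}$, so that
\begin{equation}\label{eq:qrec}
nq_n=\sum_{j\ge1}\theta_jq_{n-j}.
\end{equation}
Let $(X_t)_{t\ge0}$ be the compound Poisson process with jumps of size $j$ at rate $\kappa_j/j$, and put
\[
Y_n:=n-X_n,\qquad T_j:=\min\{n\ge0:Y_n=j\}\qquad(n,j=0,1,2,\dots).
\]
The walk $(Y_n)$ has drift $\nu>0$ and steps at most $1$. Hence $T_j$ is a sum of $j$ independent copies of $T_1\ge1$, with $\EE T_j=j/\nu$, and $T_j/j\to1/\nu$ almost surely. By the hitting time theorem (see \cite[\S6.1]{Pitman}),
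\begin{equation}\label{eq:kemp}
\PP\{T_j=n\}=\frac jn\,\PP\{Y_n=j\},\qquad n\ge1 .
\end{equation}

P\'olya's formula $H_N=[z^N]\exp\{g_\theta(z)+Ng_\kappa(z)\}$ (see \cite[\S2.1]{BZ}) gives
\[
u_N:=\rme^{-Ng_\kappa(1)}H_N=\EE\,q(Y_N),\qquad u_0=1 .
\]
By the strong Markov property, for $n\le N$,
\begin{equation}\label{eq:markov}
\EE[q(Y_N-j);\,T_j\le n]=\EE[u_{N-T_j};\,T_j\le n].
\end{equation}
For $n=N$ the restriction can be dropped on both sides. Define
\begin{equation}\label{eq:K}
K_n:=\sum_{j\ge1}\kappa_j\,\PP\{T_j=n\}=\frac1n\sum_{j=1}^n j\kappa_j\,\PP\{X_n=n-j\}\quad(n\ge1),\qquad K_0:=0 .
\end{equation}
The sequence $K$ has total mass $m$, so $\varrho:=\sum_{k\ge0}K^{*k}$ has total mass $1/\nu$. Let also
\[
\vartheta_n:=\sum_{j\ge1}\theta_j\,\PP\{T_j=n\},\qquad \omega:=\varrho*\vartheta,\qquad f_N:=\frac1N\,\EE[Y_N\,q(Y_N)],\quad f_0:=1 .
\]

\begin{lemma}\label{lm:renewal}
We have
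\begin{gather}
u=f+K*u,\label{eq:renewal}\\
Nu_N\ge(\omega*u)_N,\label{eq:supersol}\\
\nu\sum_{n\le N}u_n\le\sum_{n\le N}f_n\le\exp\Bigl\{\sum_{j\le N}\theta_j/j\Bigr\}.\label{eq:upper}
\end{gather}
Under \eqref{eq:ces}, $\Omega(n):=\sum_{j\le n}\omega_j\sim\theta n$.
\end{lemma}

\begin{proof}
By \eqref{eq:qrec} and \eqref{eq:markov}, $Nf_N=(\vartheta*u)_N$. By Mecke's formula for the Poisson process of jumps and \eqref{eq:markov},
\[
\EE[X_N\,q(Y_N)]=N\sum_j\kappa_j\,\EE\,q(Y_N-j)=N(K*u)_N .
\]
As $X_N+Y_N=N$, this proves \eqref{eq:renewal}. Thus $u=\varrho*f$, and $Nu_N\ge\sum_i\varrho_i(N-i)f_{N-i}=(\omega*u)_N$. The first inequality in \eqref{eq:upper} also follows from $u=\varrho*f$. By \eqref{eq:kemp}, $f_n=\sum_kq_k\PP\{T_k=n\}$, so $\sum_{n\le N}f_n\le\sum_{k\le N}q_k$, which gives the second.

Finally, $\sum_{n\le N}\vartheta_n$ is the expected sum of $\theta_j$ over $j\le\max_{n\le N}Y_n$. Under \eqref{eq:ces} this is asymptotic to $\theta\nu N$, by the law of large numbers and bounded convergence. Convolution with $\varrho$ multiplies the asymptotics by $1/\nu$.
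\end{proof}

\subsection{Some properties of the cycle distribution}
We use the standard representation of cycle counts by conditioned Poisson variables (see \cite{ABT}, \cite{EJU}; a similar splitting of the weights appears in \cite{Sun}). Independently colour each cycle of length $j$ \emph{red} with probability $\theta_j/(\theta_j+N\kappa_j)$, and \emph{blue} otherwise. Place the blue cycles at independent uniform times in $[0,N]$, and let $M$ be the total length of the red cycles.

\begin{lemma}\label{lm:colour}
The blue cycles are distributed as the jumps of $(X_t)_{t\le N}$ under the probability measure $u_N^{-1}q(Y_N)\,\rmd\PP$, with $M=Y_N$. Given these, the red cycle lengths are those of a permutation of $M$ points with weights $(\theta_j)$.
\end{lemma}

\begin{proof}
By Cauchy's formula and the binomial theorem, red counts $(c_j)$ and blue counts $(c_j')$ of total length $N$ have probability proportional to
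\[
\prod_j\frac{(\theta_j/j)^{c_j}}{c_j!}\,\prod_j\frac{(N\kappa_j/j)^{c_j'}}{c_j'!}\,.
\]
Summing the first product over the red counts of total length $M$ gives $q_M$.
\end{proof}

By \cite[Lemma~2.3]{BZ} and \eqref{eq:markov}, the expected number of ordered $r$-tuples of distinct cycles of lengths $j_1,\dots,j_r$ is
\begin{equation}\label{eq:moments}
\frac{\EE\,u_{N-T_{j_1+\dots+j_r}}}{u_N}\,\prod_{i=1}^r\frac{\theta_{j_i}+N\kappa_{j_i}}{j_i}\,.
\end{equation}

\subsection{Reminder: sampling from the Poisson--Dirichlet distribution}
Choose $k$ independent uniform points of $\{1,\dots,N\}$ and group their labels according to the cycles containing them. Let $p_N(\pi)$ be the probability of obtaining a given partition $\pi$ of $\{1,\dots,k\}$, with block sizes $k_1,\dots,k_r$. By the continuity of Kingman's paintbox correspondence \cite[Proposition~2.9]{Bertoin}, \eqref{eq:PD} holds along a sequence of $N$ if and only if $p_N(\pi)\to p(\pi)$ along it for all $k$ and $\pi$. Here $p$ is the sampling distribution of masses $\nu\cdot\PD(\theta)$ together with dust of mass $m$.

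The $r$-point correlation function of $\PD(\theta)$ is $(1-\sum x_i)^{\theta-1}\prod(\theta/x_i)$ on $\sum x_i<1$ \cite{Watterson}. Therefore
\begin{equation}\label{eq:p}
p(\pi)=\sum_Bm^{|B|}\int\Bigl(1-\frac1\nu\sum_{i\notin B}x_i\Bigr)^{\theta-1}\prod_{i\notin B}\theta x_i^{k_i-1}\,\rmd x_i>0 .
\end{equation}
Here $B$ runs over the subsets of $\{i:k_i=1\}$, the integral is over $x_i>0$ with $\sum_{i\notin B}x_i<\nu$, and an empty integral equals $1$.

Express $p_N(\pi)$ through \eqref{eq:moments}, expand the product, and discard the terms containing a factor $\kappa_{j_i}$ with $k_i>1$. This gives
\begin{equation}\label{eq:plower}
p_N(\pi)\,u_N\ge\sum_nA_\pi(N,n)\,u_{N-n},
\end{equation}
where
\[
A_\pi(N,n):=\sum_BN^{|B|-k}\sum_{j_1,\dots,j_r}\PP\{T_{j_1+\dots+j_r}=n\}\prod_{i\in B}\kappa_{j_i}\prod_{i\notin B}\theta_{j_i}j_i^{k_i-1}.
\]
Note that $A_\pi(N,n)$ is non-increasing in $N$.

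\begin{lemma}\label{lm:ratio}
Assume \eqref{eq:ces}, and let $N\to\infty$ along some sequence. Let $v^{(N)}\ge0$ be functions such that, for each $\delta>0$,
\begin{equation}\label{eq:ratio}
v^{(N)}(n)\ge(1-o(1))\,(n/N)^{\theta-1}\quad\text{uniformly in }\ \delta N\le n\le N .
\end{equation}
Then $\liminf\sum_nA_\pi(N,n)\,v^{(N)}(N-n)\ge p(\pi)$ for every $\pi$. In particular, if $v^{(N)}(n)=u_n/u_N$ satisfies \eqref{eq:ratio}, then \eqref{eq:PD} holds along the sequence.
\end{lemma}

\begin{proof}
In the term indexed by $B$, keep only the indices with $j_i\le J$ for $i\in B$ and $\sum_{i\notin B}j_i\le(1-2\delta)\nu N$. The measures $N^{-1}\sum_{j\le N}\theta_j\delta_{j/N}$ converge weakly to $\theta\,\rmd x$ on $[0,1]$, and $\max_{j\le N}|T_j-j/\nu|=o(N)$ almost surely. So the lower limit is at least the right-hand side of \eqref{eq:p}, with $m$ replaced by $\sum_{j\le J}\kappa_j$ and the integral restricted to $\sum x_i\le(1-2\delta)\nu$. Let $J\to\infty$ and $\delta\to0$. The last claim follows from \eqref{eq:plower}, since for each $k$ both $p_N$ and $p$ are probability distributions on a finite set.
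\end{proof}

\section{Asymptotic Theorems for the Normalization Constant}\label{sec:asym}

\subsection{Ces\`aro convergent weights}
In this subsection we assume only \eqref{eq:ces}. The sequence $(u_n)$ can then have most of its mass on very few indices, so its arithmetic means say little about its typical terms. We use geometric means instead. Fix $b_0\ge n_0$ with $\Omega(b_0)>0$. For integers $b\ge b_0$ put
\[
\beta_b(l):=\frac{\sum_{j=l+1}^b\omega_j}{\sum_{j=1}^bj\omega_j}\quad(0\le l<b),\qquad \G_bv(n):=\prod_{l=0}^{b-1}v(n-l)^{\beta_b(l)} .
\]
The exponents sum to one; they are chosen to produce the exact identity in \eqref{eq:lip} below. The operators $\G_b$ are monotone, homogeneous and multiplicative, they commute with one another and with shifts, and by H\"older's inequality they are superadditive. Set
\[
U_b(n):=\G_bu(n)\,\mathbf 1_{\{n\ge2b\}},\qquad V_b(x):=\sum_{n\le x}U_b(n),\qquad W_b(x):=\log\frac{V_b(x)}{x^\theta}\,.
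\]

\begin{lemma}\label{lm:geo}
There is a constant $C_*$ with the following property. For each fixed integer $A\ge8$ there are positive numbers $\eps_b\to0$ such that, for all large $b$,
\begin{itemize}
\item[(a)] $nU_b(n)\ge(1-\eps_b)\,\theta\,V_b(n-\eps_bb)$ for $2b\le n\le5Ab$;
\item[(b)] $W_b(y)\ge W_b(x)-\eps_b$ for $3b\le x\le y\le5Ab$;
\item[(c)] $W_{Ab}(5Ab)\ge W_b(Ab)-C_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n>2b$. By telescoping, followed by \eqref{eq:supersol} and Jensen's inequality,
\begin{equation}\label{eq:lip}
\log\frac{U_b(n)}{U_b(n-1)}=\frac{\sum_{j\le b}\omega_j\log(u_n/u_{n-j})}{\sum_{j\le b}j\omega_j}
\ge\frac{\Omega(b)}{\sum_{j\le b}j\omega_j}\log\frac{\Omega(b)}n\ge-\frac{C_1}b\log\frac nb .
\end{equation}
The constant $C_1$ is independent of $n$ and $b$, because $\Omega(b)\sim\theta b$ and $\sum_{j\le b}j\omega_j\sim\theta b^2/2$. Also, \eqref{eq:supersol} gives $nu_{n-l}\ge\sum_j\omega_ju_{n-l-j}$ for $0\le l<b$, so superadditivity yields
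\begin{equation}\label{eq:Usuper}
nU_b(n)\ge\sum_{k<n}\omega_{n-k}\,U_b(k),\qquad n\ge2b .
\end{equation}

(a) Fix $\eta\in(0,1)$ and cut the integers from $2b$ onwards into consecutive blocks $J_1,J_2,\dots$ of length $\ell=\lfloor\eta b\rfloor$. Uniformly over $n\le5Ab$ and $J_{s+1}\subset[2b,n)$, we have $\sum_{k\in J_{s+1}}\omega_{n-k}\sim\theta\ell$ and, by \eqref{eq:lip},
\[
\min_{J_{s+1}}U_b\ge(5A)^{-2C_1\eta}\max_{J_s}U_b .
\]
The corresponding blocks $J_s$ cover $[2b,n-2\ell]$. Hence \eqref{eq:Usuper} gives
\[
nU_b(n)\ge(1-o(1))\,(5A)^{-2C_1\eta}\,\theta\,V_b(n-2\eta b).
\]
Now let $\eta\to0$ slowly as $b\to\infty$.

(b) Fix $\eta\in(0,1)$ and suppose first that $y=(1+\eta)x$. Summing (a) over $x+\eps_bb\le n\le y$ gives
\[
V_b(y)\ge\bigl(1+\theta\log(1+\eta)-o(1)\bigr)V_b(x),
\]
so $W_b(y)-W_b(x)\ge-\theta^2\eta^2-o(1)$. A general interval $[x,y]$ consists of $O(\eta^{-1}\log A)$ such steps and one shorter step. On the latter, $W_b$ drops by at most $\theta\eta$, as $V_b$ is monotone. Let $\eta\to0$ slowly, and enlarge $\eps_b$ if necessary.

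(c) Put $b'=Ab$ and let $4b'<n\le5b'$. By \eqref{eq:lip}, $U_{b'}(n)\ge5^{-C_1}U_{b'}(n-l)$ for $0\le l<b$. Since the geometric means commute, (a) gives
\[
5^{C_1}U_{b'}(n)\ge\G_bU_{b'}(n)=\G_{b'}U_b(n)\ge\min_{3b'\le k\le5b'}U_b(k)\ge\frac{\theta\,V_b(b')}{10\,b'}\,.
\]
Summing over $n$, we get $V_{b'}(5b')\ge c\,V_b(b')$ with $c$ independent of $A$.
\end{proof}

\begin{definition}\label{def:regular}
Let $\delta\in(0,1)$. A number $x$ is \emph{$\delta$-regular} if there are an integer $b\in[b_0,\delta x]$ and a number $\gamma>0$ such that
\[
U_b(n)\ge(1-\delta)\gamma n^{\theta-1}\quad(\delta x\le n\le2x),\qquad
\sum_{x<n\le2x}U_b(n)\le(1+\delta)\gamma\sum_{x<n\le2x}n^{\theta-1}.
\]
\end{definition}

By Lemma~\ref{lm:geo} the functions $W_b$ can hardly decrease, while by \eqref{eq:upper} they have little room to increase. They must therefore be nearly constant on most scales.

\begin{theorem}\label{thm:regular}
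For each $\delta\in(0,1)$, the set of $i\in\NN$ such that $2^i$ is $\delta$-regular has natural density one.
\end{theorem}

\begin{proof}
Fix an integer $d$ with $2^{-d}\le\delta/2$, a small $\eta>0$, and an integer $h>d+3$. Put $A=2^h$, $b_r=A^r$ and $E_r:=W_{b_r}(b_{r+1})-W_{b_r}(5b_r)$. By the inequality of arithmetic and geometric means, \eqref{eq:upper} and \eqref{eq:ces},
\[
V_b(5b)\le\sum_{n\le5b}u_n\le b^{\theta+o(1)} .
\]
Thus $W_{b_s}(5b_s)\le o(s)$. Summing Lemma~\ref{lm:geo}(c) from some large $r_0$ gives
\begin{equation}\label{eq:budget}
\sum_{r_0\le r<s}E_r\le C_*s+o(s),\qquad s\to\infty .
\end{equation}

For $rh+d+3\le i<(r+1)h$ define $e_i:=W_{b_r}(2^{i+1})-W_{b_r}(2^{i-d})$. By Lemma~\ref{lm:geo}(b), $e_i\ge-o(1)$. For given $r$, the sum of $e_i$ over a residue class modulo $d+1$ telescopes, and by the same lemma it is at most $E_r+o(1)$. Hence, by \eqref{eq:budget}, the indices $i$ for which $e_i$ is undefined or exceeds $\eta$ have upper density at most
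\begin{equation}\label{eq:baddensity}
\frac{d+3+(d+1)C_*/\eta}{h}\,.
\end{equation}

Suppose that $e_i\le\eta$ and $r$ is large. Put $x=2^i$, $b=b_r$ and $\gamma=\theta\exp W_b(2^{-d}x)$. Then $b\le\delta x$, and Lemma~\ref{lm:geo}(b) gives
\[
\rme^{-2\eta}\gamma y^\theta\le\theta\,V_b(y)\le\rme^{2\eta}\gamma y^\theta,\qquad 2^{-d}x\le y\le2x .
\]
If $\eta$ is small in terms of $\delta$ and $\theta$, then the first inequality of Definition~\ref{def:regular} follows from Lemma~\ref{lm:geo}(a), and the second from the resulting bound on $V_b(2x)-V_b(x)$. So $x$ is $\delta$-regular. It remains to let $h\to\infty$ in \eqref{eq:baddensity}.
\end{proof}

\subsection{Convergent weights}
Now assume \eqref{eq:conv}. With $K$ as in \eqref{eq:K}, define
\begin{equation}\label{eq:I}
\Lambda_y:=\exp\Bigl\{\sum_{1\le j\le y}\frac{\theta_j-1}j\Bigr\}\quad(y\ge0),\qquad
I_N:=\frac1{\Lambda_N}\sum_{0\le n\le N/2}\Lambda_nK_{N-n}.
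\end{equation}
The function $\Lambda$ is regularly varying with index $\theta-1>-1$. The first claim of the next lemma is known (cf.\ \cite{EU}).

\begin{lemma}\label{lm:q}
There is $c_0>0$ such that $q_n\sim c_0\Lambda_n$. With $v:=c_0\nu^{\theta-1}$ and $v_N:=u_N/\Lambda_N$, we have $f_N\sim\nu v\Lambda_N$ and $\liminf v_N\ge v$.
\end{lemma}

\begin{proof}
The difference $g_\theta(\rme^{-1/n})-\sum_{j\le n}\theta_j/j$ has a finite limit. By Karamata's Tauberian theorem, $Q_n:=\sum_{k\le n}q_k\sim c\,n\Lambda_n$. From \eqref{eq:qrec} we first get $q_n=O(Q_n/n)$. The terms with bounded $j$ in \eqref{eq:qrec} are therefore $o(Q_n)$, and $nq_n\sim\theta Q_n$.

Since $\max_{k\le N}kq_k=O(Nq_N)$ and $Y_N/N\to\nu$, bounded convergence gives $f_N\sim\nu^\theta q_N$. Fatou's lemma applied to $u=\varrho*f$ proves the last claim.
\end{proof}

\begin{theorem}\label{thm:H}
We have $v_N\to v$ along a set of natural density one. The convergence holds along all $N$ if and only if $I_N\to0$.
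\end{theorem}

\begin{proof}
By \eqref{eq:upper}, $\sum_{n\le N}u_n\le(v+o(1))\sum_{n\le N}\Lambda_n$. Together with $\liminf v_n\ge v$, this gives $\sum_{n\le N}|v_n-v|\Lambda_n=o(N\Lambda_N)$, and the first claim follows.

For the second, write \eqref{eq:renewal} as
\[
v_N=\nu v+o(1)+\sum_{1\le n<N/2}\frac{K_n\Lambda_{N-n}}{\Lambda_N}\,v_{N-n}+\sum_{0\le n\le N/2}\frac{\Lambda_nK_{N-n}}{\Lambda_N}\,v_n .
\]
The coefficients in the first sum add up to $m+o(1)$, by dominated convergence, and those in the second add up to $I_N$. If $I_N\to0$, then $v_N\le O(1)+(m+o(1))\max_{n<N}v_n$, so $(v_N)$ is bounded. Its upper limit $\bar v$ then satisfies $\bar v\le\nu v+m\bar v$, that is, $\bar v\le v$.

Conversely, if $v_N\to v$, then the first sum tends to $mv$, so the second tends to zero. Its term $n=0$ shows that $K_N=o(\Lambda_N)$, hence any fixed number of terms of $I_N$ is negligible. Since $v_n\ge v/2$ for large $n$, we get $I_N\to0$.
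\end{proof}

\begin{remark}
A similar pattern is known for the strong renewal theorem with infinite mean. There Garsia and Lamperti \cite{GL} proved convergence outside a set of density zero, and Caravenna and Doney \cite{CD} found the condition for full convergence.
\end{remark}

\section{Long Cycles}\label{sec:long}

\subsection{The Poisson--Dirichlet law for almost all $N$}

\begin{theorem}\label{thm:almost}
Assume \eqref{eq:super} and \eqref{eq:ces}. Then there is a set $\mathcal E\subset\NN$ of logarithmic density zero such that \eqref{eq:PD} holds as $N\to\infty$, $N\notin\mathcal E$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:regular} and a diagonal argument, there are a set $\mathcal I$ of natural density one and numbers $\delta_i\to0$ such that $x=2^i$ is $\delta_i$-regular for $i\in\mathcal I$. Let $i\to\infty$ in $\mathcal I$, with $b=o(x)$ and $\gamma$ as in Definition~\ref{def:regular}. By Markov's inequality, all but $o(x)$ integers $N\in(x,2x]$ satisfy $U_b(N)\le(1+\sqrt{\delta_i}\,)\gamma N^{\theta-1}$. Along these $N$, the functions $v^{(N)}(n)=U_b(n)/U_b(N)$ satisfy \eqref{eq:ratio}.

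Apply \eqref{eq:plower} at $N-l$ for $0\le l<b$, use $A_\pi(N-l,n)\ge A_\pi(N,n)$, and take the geometric mean over $l$. Superadditivity and Lemma~\ref{lm:ratio} give, for the same $N$,
\[
\prod_lp_{N-l}(\pi)^{\beta_b(l)}\ge\sum_nA_\pi(N,n)\,\frac{U_b(N-n)}{U_b(N)}\ge p(\pi)-o(1).
\]
Take logarithms, multiply by $p(\pi)$, and sum over the partitions of $\{1,\dots,k\}$:
\[
\sum_l\beta_b(l)\sum_\pi p(\pi)\log\frac{p(\pi)}{p_{N-l}(\pi)}\le o(1).
\]
Put $d_k(N):=\sum_\pi|p_N(\pi)-p(\pi)|\le2$. By Pinsker's inequality the inner sum is at least $\frac12d_k(N-l)^2$, so $\sum_l\beta_b(l)\,d_k(N-l)=o(1)$. Summing over $N$ and using $b=o(x)$, we obtain $\sum_{x<N\le2x}d_k(N)=o(x)$.

Since $\mathcal I$ has density one, it follows that $\sum_{n_0\le N\le n}d_k(N)/N=o(\log n)$ for every $k$. The same then holds for $d(N):=\sum_k2^{-k}d_k(N)$. Thus $d(N)\to0$ outside a set of logarithmic density zero, which proves the theorem.
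\end{proof}

The exceptional set cannot be avoided, and logarithmic density cannot be replaced by natural density.

\begin{theorem}\label{thm:giant}
Let $\theta>0$ and let $(\kappa_j)$ satisfy \eqref{eq:super}. There are a sequence $(\theta_j)$ satisfying \eqref{eq:ces}, with $\theta_1>0$, and a set of $N$ of upper natural density one along which, with probability tending to one, there is a cycle of length $(1+o(1))\nu N$.
\end{theorem}

\begin{proof}
We construct the weights in stages $r=2,3,\dots$. At stage $r$ they are already fixed for $j<n_r$, where $n_r\ge2^r$ is a power of two; initially $n_2=4$ and $\theta_1=\theta_2=\theta_3=\theta$. Extend them to a provisional sequence $(\theta_j')$ as follows. If $j\ge n_r$ has the form $h2^k$ with $2^r\le h<2^{r+1}$ and $k\ge0$, put $\theta_j'=\theta2^k$. For all other $j\ge n_r$ put $\theta_j'=0$.

Let $x\to\infty$ through powers of two. Let $S=\sum_{j<x}jZ_j$, where the $Z_j$ are Poisson with means $\theta_j'/j$, independent of each other and of $(X_t)$. Then $S/x$ converges in law to the sum of the points of a Poisson process with intensity
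\[
\sum_{2^r\le h<2^{r+1}}\ \sum_{l>r}\frac\theta h\,\delta_{h2^{-l}} .
\]
The limit law $\mu$ charges every neighbourhood of $0$. Its L\'evy measure is discrete and infinite, so by the Hartman--Wintner theorem \cite[Theorem~27.16]{Sato} it is either absolutely continuous or continuous singular. Its characteristic function takes the same non-zero value at all points $2\pi2^n$ with $n\ge r$. Hence $\mu$ is continuous singular. (This is the usual argument for singular Bernoulli convolutions.)

For $n_r\le j<x$ we shall take
\[
\theta_j:=\theta_j'+\eps\,(j/x)\,\rme^{\lambda j/x},
\]
choosing $\lambda>0$, $\eps>0$ and $x$ in this order. Splitting the weights as in Lemma~\ref{lm:colour}, call a cycle \emph{green} if it is attributed to the added term. For $N<x$, the probability of exactly $k$ green cycles is proportional to
\[
a_k(N):=\frac x{k!}\sum_{n_r\le j_1,\dots,j_k<x}\PP\{Y_N-S=j_1+\dots+j_k\}\prod_{i=1}^k\frac{\eps\,\rme^{\lambda j_i/x}}x\,,
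\]
where the $j_i$ are their lengths. Clearly $a_k(N)\le(\eps\rme^\lambda)^k/k!$ for $k\ge1$. Uniformly in $x/r\le N<x$, with $y=\nu N/x$,
\[
a_1(N)=\eps\,\EE\bigl[\rme^{\lambda(Y_N-S)/x};\,Y_N-S\ge n_r\bigr]=\eps\int_0^y\rme^{\lambda(y-s)}\mu(\rmd s)+o(1).
\]
Fix $\lambda$ so large that, for all $y\in[\nu/r,\nu]$, the range $s>\nu/r^2$ contributes less than a fraction $1/r$ of this integral. For large $x$, given that there is exactly one green cycle, its length is then within $2\nu N/r$ of $\nu N$ with probability at least $1-2/r$. Next fix $\eps\le\rme^{-\lambda}/r$ so small that $\sum_{k\ge2}a_k(N)\le a_1(N)/r$ for large $x$.

It remains to estimate $a_0(N)=x\,\PP\{Y_N=S\}$. The identity $u=\varrho*f$ for vanishing $(\theta_j)$ shows that $\varrho_n=\PP\{Y_n=0\}$. By the strong Markov property, therefore,
\[
\nu\,\PP\{Y_N=S\}=\PP\{T_S+\xi=N\},
\]
where $\xi$ is independent of $T_S$ and has law $\nu\varrho$. Now $(T_S+\xi)/x$ converges in law to a dilation of $\mu$. For any $\eta>0$, this dilation gives mass greater than $1-\eta$ to a finite union $F$ of open intervals of total length less than $\eta$. So $x^{-1}\sum_{N/x\notin F}a_0(N)\le\eta/\nu$ for large $x$. It follows that $a_0(N)\le a_1(N)/r$ for all but $o(x)$ values $N\in[x/r,x)$.

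Fix a large $x>rn_r$ and put $n_{r+1}=x$. For at least $(1-2/r)x$ values $N\in[x/r,x)$, there is a cycle of length within $2\nu N/r$ of $\nu N$ with probability $1-O(1/r)$. Later stages do not affect these $N$. Finally, for $n_r\le n\le n_{r+1}$,
\[
\Bigl|\sum_{n_r\le j<n}(\theta_j-\theta)\Bigr|\le(\theta2^{-r}+1/r)\,n ,
\]
which implies \eqref{eq:ces}.
\end{proof}

\subsection{A criterion for convergence along all $N$}

\begin{theorem}\label{thm:all}
Assume \eqref{eq:super} and \eqref{eq:conv}. Then \eqref{eq:PD} holds along a set of natural density one. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{eq:PD} holds along all $N$;
\item[(ii)] $H_N\sim\nu^{\theta-1}q_N\,\rme^{Ng_\kappa(1)}$;
\item[(iii)] $I_N\to0$, where $I_N$ is defined by \eqref{eq:K} and \eqref{eq:I}.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (ii) says that $v_N\to v$, so it is equivalent to (iii) by Theorem~\ref{thm:H}. Along any sequence on which $v_N\to v$, the ratios $u_n/u_N$ satisfy \eqref{eq:ratio}, because $\liminf v_n\ge v$. Lemma~\ref{lm:ratio} and Theorem~\ref{thm:H} thus give the first claim and the implication (ii)$\,\Rightarrow\,$(i).

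Assume (i), and let $\bar v=\limsup v_N\in[v,\infty]$. Choose a sequence of $N$ along which $v_N\to\bar v$ and $\max_{n\le N}v_n\le Cv_N$; if $\bar v=\infty$, take the record times. We show that along this sequence the long cycles are red.

Fix $\eps\in(0,1)$ and put $n^*=\lfloor(1-\eps/2)N\rfloor$. Then $u_{N-n}\le C_\eps u_N$ for $0\le n\le n^*$. In the representation of Lemma~\ref{lm:colour}, call a blue cycle of length $j\ge\eps N$ \emph{early} if the walk $Y$, with this jump erased, reaches level $j$ by time $n^*$. By Mecke's formula and \eqref{eq:markov}, the expected number of early cycles is
\begin{equation}\label{eq:early}
\sum_{j\ge\eps N}\frac{N\kappa_j}j\cdot\frac{\EE[u_{N-T_j};\,T_j\le n^*]}{u_N}\le\frac{C_\eps}\eps\sum_{j\ge\eps N}\kappa_j\to0 .
\end{equation}

Let $F_\eps$ be the event that there are two cycles of length at least $\eps N$, one of which is blue. On $F_\eps$, select such a pair without looking at the times, and erase the blue one, of length $j$ say. At time $n^*$ the resulting walk has height
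\[
j+M-(N-n^*)+(\text{total length of the other blue cycles placed after }n^*).
\]
For large $N$ we have $N-n^*\le\eps N$. So the height is at least $j$ if the second cycle is red, or if it is blue and placed after $n^*$. Thus, given $F_\eps$, an early cycle exists with probability at least $\eps/2$, and \eqref{eq:early} yields $\PP_N(F_\eps)\to0$.

The coordinates of $\PD(\theta)$ are positive and $\eps$ is arbitrary. Hence (i) implies that, for each $k\ge2$, the $k$ longest cycles are all red with probability tending to one. Since the coordinates sum to one, $\liminf\EE_N(M)/N\ge\nu$. But
\[
\EE_N(M)/N=f_N/u_N\to\nu v/\bar v
\]
by Lemmas \ref{lm:colour} and \ref{lm:q}. Therefore $\bar v=v$, which is (ii).
\end{proof}

\subsection{Explicit conditions on the coefficients}
Put
\[
D_N:=\max_{\sqrt N\le n\le N}\frac{\Lambda_n}{\Lambda_N}\,,\qquad
\bar\kappa(N):=\sum_{j\ge N}\kappa_j,\qquad
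\varphi(y):=\sum_{j\ge1}\kappa_j\min\{j/y,1\}.
\]
Note that $\varphi(N)=N^{-1}\sum_{n=1}^N\bar\kappa(n)\to0$. If $\theta>1$, then $(D_N)$ is bounded. If $\theta<1$, then $D_N\sim\Lambda_{\sqrt N}/\Lambda_N$ is regularly varying with index $(1-\theta)/2$. For $\theta=1$ both behaviours occur: if $\theta_j=1-(\log j)^{-\gamma}$ for large $j$, then $(D_N)$ is bounded exactly when $\gamma\ge1$.

\begin{theorem}\label{thm:explicit}
Assume \eqref{eq:conv}, and consider the convergence \eqref{eq:PD} along all $N$ for sequences $(\kappa_j)$ satisfying \eqref{eq:super}.

\textup{(a)} It holds for every such sequence if and only if $(D_N)$ is bounded.

\textup{(b)} If $\theta<1$, it holds whenever $\bar\kappa(N)=O(1/D_N)$.

\textup{(c)} If $(D_N)$ is unbounded and $0<\chi_N\to\infty$, it fails for some such sequence with $\bar\kappa(N)=O(\chi_N/D_N)$.

\textup{(d)} For every $\theta>0$, it holds whenever $\kappa_j=O(1/j)$.
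\end{theorem}

\begin{proof}
We test condition (iii) of Theorem~\ref{thm:all}, which is trivial if $m=0$. If $m>0$, then $X_n$ contains, as an independent summand, a multiple of a Poisson variable with mean $cn$. So $\zeta_n:=\max_k\PP\{X_n=k\}=O(n^{-1/2})$. The two formulas in \eqref{eq:K}, the first combined with Markov's inequality, give
\begin{equation}\label{eq:Kbounds}
\sum_{n\ge N/2}K_n\le\frac2\nu\,\varphi(N),\qquad K_n\le\varphi(n)\,\zeta_n .
\end{equation}
Split the sum $I_N$ at $n=B\sqrt N$, with $B\ge1$ fixed. Since $\zeta_n$ is non-increasing, Karamata's theorem gives
\begin{equation}\label{eq:Ibound}
I_N\le C\varphi(N)\max_{B\sqrt N\le n\le N}\frac{\Lambda_n}{\Lambda_N}+C_B\,\varphi(N)\,D_N\sqrt N\,\zeta_{\lceil N/2\rceil}.
\end{equation}
In particular, $I_N=O(\varphi(N)D_N)$. This proves sufficiency in (a); necessity follows from (c).

(b) By Karamata's theorem, $\varphi(N)=O(1/D_N)$. If $\sum j\kappa_j<\infty$, then $\varphi(N)=O(1/N)$ and $I_N\to0$. Otherwise $\zeta_n=o(n^{-1/2})$. To see this, apply the local central limit theorem to the sum of the jumps of size at most $J$: as $J$ grows, its variance per unit time tends to infinity, while its span stays bounded. Now \eqref{eq:Ibound} gives $\limsup I_N\le CB^{\theta-1}$, and we let $B\to\infty$.

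(c) We put mass $\eps_i$ at sites $j_0<j_1<\cdots$ and no mass elsewhere, starting with $j_0=1$, $\eps_0=1/4$. Suppose that the choices with indices below $i$ have been made. Let $T_j'$ be the hitting times, and $\nu'\ge1/2$ the drift, of the walk built from these coefficients alone. Its steps have exponential moments, so $\operatorname{Var}T_j'\le s_i^2j$ for some $s_i\ge1$.

Choose $j=j_i$ among the record times of $(D_N)$, and put $\eps_i:=s_i/D_j$. Since $\chi_N\to\infty$, we can take $j$ so large that
\[
s_i\le j^{1/4},\qquad \eps_i\le\eps_{i-1}/2,\qquad \eps_i\le\chi_N/D_N\quad\text{for all }N\le j .
\]
The resulting sequence has $m\le1/2$ and $\bar\kappa(N)\le2\chi_N/D_N$ for $N\ge2$.

By Chebyshev's inequality, $|T_j'-j/\nu'|\le2s_i\sqrt j$ with probability at least $3/4$. Independently, the full process has no jump of size $j$ or more before time $3j$, with probability at least $\rme^{-6\eps_i}$. For large $i$, these two events together imply $T_j=T_j'$. So $K$ gives mass at least $\eps_i/2$ to the interval $|n-j/\nu'|\le2s_i\sqrt j$.

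Let $\ell\in[\sqrt j,j]$ attain the maximum defining $D_j$. As $D_j\to\infty$, we have $\ell=o(j)$. The above interval is covered by at most $6s_i$ blocks of $\ell$ integers. Hence some block $(N-2\ell,N-\ell]$ with $N\asymp j$ has $K$-mass at least $1/(12D_j)$, and
\[
I_N\ge\frac1{12D_j}\min_{\ell\le n<2\ell}\frac{\Lambda_n}{\Lambda_N}\ge c .
\]

(d) By \eqref{eq:K}, $K_n=O(1/n)$. Splitting $I_N$ at $n=\delta N$ and using \eqref{eq:Kbounds}, we get $I_N\le C\delta^\theta+C_\delta\,\varphi(N)$ for large $N$. Thus $I_N\to0$.
\end{proof}

\section{Long Cycles near the Critical Density}\label{sec:near}

\subsection{Introducing a variable density}
Following \cite[\S6.2]{BZ}, consider the weights
\[
\theta_j+t\kappa_j,\qquad t=N/\rho_N ,
\]
where now the density $\rho_N>0$ is an arbitrary bounded sequence. We assume \eqref{eq:conv}, and replace \eqref{eq:super} by $0<m<\infty$. The critical density is $m$. Define the excess $\Delta$ and the scale $a>0$ by
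\begin{equation}\label{eq:scale}
\Delta:=N-mt,\qquad a=t\varphi(a).
\end{equation}
Since $\varphi$ is positive, continuous and non-increasing with limit zero, $a$ is unique, $a\to\infty$ and $a=o(t)$. This scale is a version of Klass's $K$-function \cite{Klass}.

Put $Z:=X_t-mt$ and $Y:=N-X_t=\Delta-Z$. Lemma~\ref{lm:colour} holds with the time interval $[0,t]$ and the tilt $q(Y)/\EE q(Y)$. As $M\to\infty$, the ordered red cycle lengths divided by $M$ converge to $\PD(\theta)$, by Theorem~\ref{thm:all} with $\kappa_j\equiv0$. The inequalities
\[
\tfrac13\,w\min\{w,1\}\le\rme^{-w}-1+w\le w\min\{w,1\}\qquad(w\ge0)
\]
imply that
\begin{equation}\label{eq:laplace}
\frac{t\varphi(y)}{3y}\le\log\EE\,\rme^{-Z/y}\le\frac{t\varphi(y)}y,\qquad y>0 .
\end{equation}

By Theorem~\ref{thm:explicit}(c), some condition on $(\kappa_j)$ is needed when $(D_N)$ is unbounded.

\begin{assumption}\label{as:near}
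At least one of the following holds:
\begin{itemize}
\item[(A)] $(D_N)$ is bounded;
\item[(B)] there are $i_0$ and $C_0$ such that $0<\kappa_j\le C_0\kappa_i$ for all $j\ge i\ge i_0$.
\end{itemize}
\end{assumption}

\subsection{Two auxiliary estimates}

\begin{lemma}\label{lm:local}
Under \textup{(B)}, $\PP\{Z=z\}\le C/(a+z)$ for all large $t$ and all $z>-a$.
\end{lemma}

\begin{proof}
Let $b$ be the largest index with $t\kappa_b\ge8C_0$. Then $b\to\infty$, and $t\kappa_j\ge8$ for $i_0\le j\le b$. Put
\[
S(y):=\sum_{j\le y}j\kappa_j,\qquad \sigma^2:=tS(b),\qquad \tau:=t\sum_{j>b}\kappa_j .
\]
By \eqref{eq:scale}, $a\le\sigma^2/a+\tau$, so $a\le\sigma+\tau$. Write $Z+\tau=Z_1+Z_2+Z_3$. Here $Z_1$ and $Z_2$ are the centred sums of the jumps of size at most $b$ in the two halves of $[0,t]$, and $Z_3$ is the sum of the larger jumps.

The characteristic function of $Z_1$ has modulus $\rme^{-\psi/2}$, where
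\[
\psi(\xi)=t\sum_{j\le b}\frac{\kappa_j}j\,(1-\cos j\xi).
\]
For $0\le\xi\le\pi/b$ we have $\psi(\xi)\ge c\sigma^2\xi^2$. For $\pi/b\le\xi\le\pi$ we claim that
\begin{equation}\label{eq:psi}
\psi(\xi)\ge8\log(b\xi)-C,\qquad \psi(\xi)\ge c\sigma^2/b^2 .
\end{equation}
For the first bound, keep the terms with $j>\max\{i_0,1/\xi\}$, use $t\kappa_j\ge8$, and note that the sum of $j^{-1}\cos j\xi$ over this range is bounded, by partial summation. For the second, put $y=\pi/\xi$. If $y\ge2i_0$, then (B) gives $\kappa_j\le CS(y)/y^2$ for $j>y$. Hence $S(b)/b^2\le CS(y)/y^2$, while $\psi(\xi)\ge2tS(y)/y^2$. If $y<2i_0$, the terms $j=i_0,\,i_0+1$ give $\psi(\xi)\ge ct$, and $\sigma^2/b^2\le mt$. This proves \eqref{eq:psi}. By Fourier inversion,
\[
\max_w\PP\{Z_1=w\}\le\frac C\sigma+C\rme^{-c\sigma^2/b^2}\int_{\pi/b}^\pi\frac{\rmd\xi}{(b\xi)^2}\le\frac C\sigma\,.
\]
In particular, $\PP\{Z=z\}\le C/\sigma$. Also, for $k\ge1$,
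\[
k\,\PP\{Z_3=k\}=\sum_{j>b}t\kappa_j\,\PP\{Z_3=k-j\}\le8C_0 .
\]
If $Z=z$ and $w:=z+\tau>0$, then one of the $Z_i$ is at least $w/3$. Since $\EE|Z_1|\le\sigma$, independence gives
\[
\PP\{Z=z\}\le2\cdot\frac{3\sigma}w\cdot\frac C\sigma+\frac{24C_0}w\,.
\]
Altogether $\PP\{Z=z\}\le C/\max\{\sigma,z+\tau\}\le2C/(a+z)$.
\end{proof}

\begin{lemma}\label{lm:ui}
Let $\Delta\ge0$ and $s:=a+\Delta$. Under Assumption~\ref{as:near}, the random variables $q(Y)/\Lambda_s$ are uniformly integrable.
\end{lemma}

\begin{proof}
Recall that $q_k\le C\Lambda_k$. On $\{Y\ge s\}$ the ratio is at most $C(Y/s)^\theta$, and $\EE\,\rme^{Y/s}\le\rme^2$ by \eqref{eq:laplace}. It remains to consider $0\le Y\le s$. Fix $\eta\in(0,1/2)$.

Under (A), the ratio is bounded on $\{\eta\sqrt s\le Y\le s\}$. As $s=O(t)$, the atoms of $Y$ are $O(t^{-1/2})=O(s^{-1/2})$. So for large $N$,
\[
\EE[q(Y);\,Y\le\eta\sqrt s\,]\le Cs^{-1/2}\sum_{k\le\eta\sqrt s}\Lambda_k\le C\eta^\theta\Lambda_{\sqrt s}\le C\eta^\theta\Lambda_s .
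\]
Under (B), the ratio is bounded on $\{\eta s\le Y\le s\}$. Lemma~\ref{lm:local} gives $\PP\{Y=k\}\le C/s$ for $k\le s/2$, so $\EE[q(Y);\,Y\le\eta s]\le C\eta^\theta\Lambda_s$ for large $N$. In both cases $\eta$ is arbitrary.
\end{proof}

\subsection{The threshold for the Poisson--Dirichlet law}

\begin{theorem}\label{thm:threshold}
Let \eqref{eq:conv} and Assumption~\ref{as:near} hold, and let $\Delta>0$. Then
\[
\frac1\Delta\bigl(L^{(1)},L^{(2)},\dots\bigr)\tod\PD(\theta)\qquad\text{if and only if}\qquad\frac\Delta a\to\infty .
\]
\end{theorem}

\begin{proof}
Suppose that $\Delta/a\to\infty$. By \eqref{eq:laplace}, $\EE\,\rme^{-Z/\Delta}\le\rme^{a/\Delta}\to1$. As $\EE Z=0$, the non-negative variable $\rme^{-Z/\Delta}-1+Z/\Delta$ tends to zero in mean, so $Y/\Delta\to1$ in probability. By Lemma~\ref{lm:ui}, the tilt $q(Y)/\EE q(Y)$ tends to $1$ in $L^1$. For fixed $\eps>0$ and large $N$, the expected number of jumps exceeding $\eps\Delta$ under $\PP$ is at most
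\[
\frac{t\varphi(\eps\Delta)}{\eps\Delta}\le\frac a{\eps\Delta}\to0 .
\]
Thus, in $\PP_N$-probability, $M/\Delta\to1$ and the longest blue cycle is $o(\Delta)$. The red cycles give the stated limit.

Conversely, suppose that $\Delta\le Ca$ along a subsequence. By \eqref{eq:laplace}, $\EE\,\rme^{-Z/a}\ge\rme^{1/3}$ and $\EE\,\rme^{-2Z/a}\le\rme^4$. The Cauchy--Schwarz inequality gives
\[
\PP\{-Z\ge a/4\}\ge\rme^{-4}\bigl(\rme^{1/3}-\rme^{1/4}\bigr)^2 .
\]
Also $\PP\{-Z>Ba\}\le\rme^{1-B}$. So, for a large fixed $B$, the event $\{a/4\le Y-\Delta\le Ba\}$ has probability bounded away from zero. On it $q(Y)\ge c\Lambda_s$, whereas $\EE q(Y)\le C\Lambda_s$ by Lemma~\ref{lm:ui}. Consequently
\[
\PP_N\{M\ge\Delta+a/4\}\ge c .
\]
On this event $M$ is large and at least $(1+2\eta)\Delta$, for a fixed $\eta>0$. Hence, for a suitable fixed $k$, the $k$ longest red cycles have total length above $(1+\eta)\Delta$ with probability bounded away from zero. This excludes convergence to $\PD(\theta)$, whose coordinates sum to one.
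\end{proof}

\subsection{The critical window}
For $1<\alpha<2$, let $(\mathcal Z_w)_{0\le w\le1}$ be the centred stable process with L\'evy measure $(\alpha-1)(2-\alpha)\,y^{-1-\alpha}\,\rmd y$ on $(0,\infty)$. For $\alpha=2$, let it be standard Brownian motion. Given $\lambda\in\mathbb R$, change the law of this process by a density proportional to
\begin{equation}\label{eq:tilt}
(\lambda-\mathcal Z_1)^{\theta-1}\,\mathbf 1_{\{\mathcal Z_1<\lambda\}} .
\end{equation}
This has a finite positive mean, because $\mathcal Z_1$ has a bounded positive density and a light left tail. Take an independent sequence $(P_i)$ with law $\PD(\theta)$. Let $\mathcal L_{\alpha,\lambda,\theta}$ be the law of the decreasing rearrangement of the jumps of $\mathcal Z$ together with the numbers $(\lambda-\mathcal Z_1)P_i$. The next result does not need Assumption~\ref{as:near}.

\begin{theorem}\label{thm:window}
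Assume \eqref{eq:conv}, and let $\varphi$ be regularly varying with index $1-\alpha$, where $1<\alpha\le2$. If $\Delta/a\to\lambda\in\mathbb R$, then
\[
\frac1a\bigl(L^{(1)},L^{(2)},\dots\bigr)\tod\mathcal L_{\alpha,\lambda,\theta}.
\]
\end{theorem}

\begin{proof}
The centred variable $Z/a$ has L\'evy measure $\Pi_t=t\sum_j(\kappa_j/j)\,\delta_{j/a}$. For $y>0$,
\[
\int w\min\{w,y\}\,\Pi_t(\rmd w)=\frac{y\,\varphi(ay)}{\varphi(a)}\to y^{2-\alpha}.
\]
These functions of $y$ are concave, so their right derivatives converge too. Hence
\[
\int_{w>y}w\,\Pi_t(\rmd w)\to(2-\alpha)y^{1-\alpha},\qquad\int_{w\le y}w^2\,\Pi_t(\rmd w)\to(\alpha-1)y^{2-\alpha}.
\]
By the convergence criterion for L\'evy processes \cite[Theorems 15.14 and 15.17]{Kallenberg}, $Z/a$ and the ordered jumps of $X/a$ on $[0,t]$ converge jointly, under $\PP$, to $\mathcal Z_1$ and the ordered jumps of $\mathcal Z$.

Gnedenko's local limit theorem \cite[Theorem~8.4.1]{BGT}, applied to $X_{\lfloor t\rfloor}$, gives $\max_k\PP\{Y=k\}=O(1/a)$. By \eqref{eq:laplace}, $\EE\,\rme^{Y/a}=O(1)$. So $q(Y)/(c_0\Lambda_a)$ is uniformly integrable, exactly as in case (B) of Lemma~\ref{lm:ui}. It converges, jointly with the above quantities, to \eqref{eq:tilt}. By Lemma~\ref{lm:colour}, $M/a$ and the ordered blue cycle lengths divided by $a$ therefore converge to $\lambda-\mathcal Z_1$ and the jumps of $\mathcal Z$ under the changed law. Given these, the red cycle lengths divided by $M$ converge to $\PD(\theta)$. Merging the two ordered sequences completes the proof.
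\end{proof}

\begin{remark}
Consider the original measure \eqref{eq:model} at its critical point $m=1$, and suppose that $\sigma_0^2:=\sum_jj\kappa_j<\infty$. Then $a\sim\sigma_0\sqrt N$, and Theorem~\ref{thm:window} becomes
\[
\frac1{\sigma_0\sqrt N}\bigl(L^{(1)},L^{(2)},\dots\bigr)\tod\sqrt{2G}\,(P_1,P_2,\dots),
\]
where $G$ is independent of $(P_i)$ and has the gamma distribution with parameter $\theta/2$. The same gamma law appears in the fluctuations of the total number of cycles in \cite[Theorem~4.4(c-iii)]{BZ}.
\end{remark}

\section{Comparison with the Analytic Approach}\label{sec:comp}

\subsection{The earlier hypotheses}
Apply the transfer theorem \cite[Theorem~VI.3]{FS} to the derivatives of $g_\theta$ and $g_\kappa$. It shows that the hypotheses of \cite[Theorem~5.9]{BZ} force, in our normalization,
\[
\theta_j\to\theta,\qquad\kappa_j\sim cj^{-s}\quad(s>1).
\]
That theorem is therefore a special case of Theorem~\ref{thm:explicit}(d). Such coefficients also satisfy (B) and the hypothesis of Theorem~\ref{thm:window}, with $\alpha=\min\{s,2\}$. For $\rho_N\asymp1$ we have
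\[
a\asymp N^{1/s}\quad(s<2),\qquad a\asymp\sqrt{N\log N}\quad(s=2),\qquad a\asymp\sqrt N\quad(s>2).
\]
For example, the surrogate of the three-dimensional Gaussian model has $s=3/2$. Its long cycles, scaled by $\Delta>0$, converge to $\PD(\theta)$ if and only if $N^{1/3}(\rho_N-m)\to\infty$.

\subsection{Summary of the comparison}
Supercriticality and a positive Ces\`aro mean suffice for the Poisson--Dirichlet law for almost all $N$, in the sense of logarithmic density. For convergent $(\theta_j)$, Theorem~\ref{thm:all} identifies exactly the sequences $(\kappa_j)$ for which the law holds along all $N$. We have no such criterion when $(\theta_j)$ converges only in the Ces\`aro sense, and we have not considered the case $\theta=0$, for which \cite[Theorem~5.13]{BZ} gives a single giant cycle under analytic conditions.

\end{document}
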